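# Point mass perturbations of spectral measures: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Rio, Silva and Toloza proved that adding one point mass to a spectral measure of a de Branges space never gives an extremal measure of a space with the same elements. We determine exactly which changes of support can turn an extremal measure into an extremal measure of a space with the same elements. Infinitely many masses may be added and removed, and no separation, growth or regularity is assumed. The answer is a Poisson $A_2$ condition on the residues of one meromorphic function and its reciprocal. The proof rests on a new two-weight inequality for Cauchy integrals. We also obtain a Kadec-type theorem for arbitrary discrete sets, with sharp constant $1/2$, and a similarity criterion for indefinite Sturm–Liouville operators.

## 1. Introduction

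### 1.1. The problem and previous results

Let $\mathcal B$ be a de Branges space [2]. Following [1], a measure $\rho$ on $\mathbb R$ is a *solution* of the moment problem for $\mathcal B$ if restriction to $\mathbb R$ is an isometry $\mathcal B\to L^2(\rho)$. It is *extremal* if this isometry is onto. Extremal measures are the spectral measures of the canonical selfadjoint extensions of multiplication by $z$. Their supports are *discrete*, meaning without finite accumulation points [1, Theorem 4.14]. The main theorem of [1] is the following.

> **Theorem** [1, Theorem 5.4]. Let $\mathcal B$ and $\mathcal B'$ be equal as sets, and let $\rho$ be a solution for $\mathcal B$. If $a>0$ and $\lambda\notin\operatorname{supp}\rho$, then $\rho+a\delta_\lambda$ is not extremal for $\mathcal B'$.

This obstruction depends only on the supports, and it holds in every de Branges space. We find all obstructions of this kind.

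**Definition.** Nonempty discrete sets $T,S\subset\mathbb R$ are *compatible* if they are the supports of extremal measures $\rho,\rho'$ of de Branges spaces $\mathcal B,\mathcal B'$ that are equal as sets.

By the closed graph theorem, we then have $\|f\|_{\mathcal B'}\le C_1\|f\|_{\mathcal B}$ and $\|f\|_{\mathcal B}\le C_2\|f\|_{\mathcal B'}$. The *distortion* $D(T,S)$ is the infimum of $C_1C_2$ over all such pairs of spaces.

The best previous results known to me are these.

* Finite perturbations in the classical moment problem are treated in [3, 4].
* If the two norms are equal, the supports coincide or interlace [2].
* For some particular spaces, the possible supports, which are the real complete interpolating sequences, are known. These include the Paley–Wiener space (Pavlov; see [5]), weighted Paley–Wiener spaces [6], and spaces with lacunary spectrum [7]. Stability under small perturbations is studied in [8].
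* For general supports with *prescribed masses*, Belov, Mengestie and Seip [7, Theorem 1.3] reduce the question to a uniqueness property and two two-weight inequalities for the Hilbert transform. By [9], each inequality is equivalent to a Poisson $A_2$ condition together with testing conditions. Nazarov showed that the testing conditions cannot be dropped in general; see [10].

Our criterion contains neither unknown masses nor testing conditions.

### 1.2. New results

Write
$$P[\mu](z)=\int\frac{\operatorname{Im}z}{|t-z|^2}\,d\mu(t),\qquad z\in\mathbb C_+ .$$
For a discrete set $X$, let $\mathcal C(X)$ be the class of functions
$$c+\sum_{x\in X}r_x\Big(\frac1{x-z}-\frac{x}{1+x^2}\Big),\qquad c\in\mathbb R,\quad r_x\in\mathbb R\setminus\{0\},\quad \sum_{x\in X}\frac{|r_x|}{1+x^2}<\infty .$$
The coefficients $r_x$ may have either sign.

**Theorem 1.** *Let $T,S$ be nonempty discrete sets. Let $X=T\setminus S$ be the removed points and $Y=S\setminus T$ the added points. Then $T$ and $S$ are compatible if and only if there is a function $G$ such that*

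1. *$G\in\mathcal C(X)$ and $-1/G\in\mathcal C(Y)$, with coefficients $r_x$ and $q_y$ respectively;*
2. *the following quantity is finite:*
$$Q:=\sup_{z\in\mathbb C_+}\Big(\sum_{x\in X}\frac{|r_x|\operatorname{Im}z}{|x-z|^2}\Big)\Big(\sum_{y\in Y}\frac{|q_y|\operatorname{Im}z}{|y-z|^2}\Big).$$

*In that case the measures can be chosen so that $\rho=\rho'$ on $T\cap S$. If $T\ne S$, then*
$$Q\le D(T,S)=\|U\|^2\le C(Q),\qquad U=\Big(\frac{|q_y|^{1/2}|r_x|^{1/2}}{x-y}\Big)_{y\in Y,\ x\in X},$$
*where $C(Q)$ depends only on $Q$.*

The function $G$ is determined by the two sets. It is real, meromorphic and of bounded type in $\mathbb C_\pm$, with simple poles exactly on $X$ and simple zeros exactly on $Y$. Call any function with these properties a *generating function*. The ratio of two generating functions is a real zero-free entire function, and it has exponential type by Krein's theorem [11]. So it equals $ce^{az}$ with $a$ real, and bounded type forces $a=0$.

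**Corollary 2.** *If $X$ or $Y$ is finite, then $T$ and $S$ are compatible if and only if $\#X=\#Y$.*

The theorem of [1] is the case $X=\varnothing$, $Y=\{\lambda\}$. Indeed, if $\rho+a\delta_\lambda$ were extremal for $\mathcal B'$, restriction would map $\mathcal B$ onto $L^2(\rho)$, so $\rho$ would be extremal too.

For infinite perturbations, counting points no longer decides the question.

**Example.** Let
$$T=\{n,\ n+8^{-n}:n\ge1\},\qquad S=\{n+4^{-n},\ n+2\cdot4^{-n}:n\ge1\}.$$
A generating function is
$$G(z)=\prod_{n\ge1}\frac{(z-n-4^{-n})(z-n-2\cdot4^{-n})}{(z-n)(z-n-8^{-n})}.$$
In the $n$th cluster, $|r_x|\asymp2^{-n}$ and $|q_y|\asymp4^{-n}$. Also $|G|\asymp1$ on the circles $|z|=k+\frac34$, $k\in\mathbb N$, so condition 1 holds. At $z=n+i4^{-n}$ the product in condition 2 is $\gtrsim2^n$. Thus the sets are incompatible, although the displacements are exponentially small.

In the positive direction we prove the following.

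**Theorem 3.** *Let $T=\{t_n\}$ be any discrete set with at least two points, and put $d_n=\operatorname{dist}(t_n,T\setminus\{t_n\})$. If $\theta<1/2$ and the real numbers $s_n$ satisfy $|s_n-t_n|\le\theta d_n$, then $T$ and $S=\{s_n\}$ are compatible, and $D(T,S)\le C(\theta)$. This is false for $\theta=1/2$, even when $T=\mathbb Z$.*

In Theorems 1 and 3 the space is free to depend on $T$ and $S$. This is why the constant differs from Kadec's $1/4$ for the Paley–Wiener space.

The analytic core of the paper is the next inequality.

**Theorem 4.** *Let $G$ be holomorphic and zero-free in $\mathbb C_+$, and let $u,v$ be positive harmonic functions. Suppose that, for some $K\ge1$,*
$$|\operatorname{Im}G|\le u\le K|G|,\qquad \Big|\operatorname{Im}\frac1G\Big|\le v\le \frac K{|G|},\qquad \frac1K\le\frac{u}{|G|^2v}\le K. \tag{H}$$
*Let $\mu\ge0$ satisfy $P[\mu]\le u$. For $f\in L^2(\mu)$ put $\Phi(z)=\int\frac{f(t)\,d\mu(t)}{t-z}$. Then*
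$$\sup_{\varepsilon>0}\int_{\mathbb R}|\Phi(t+i\varepsilon)|^2\,v(t+i\varepsilon)\,dt\le C(K)\|f\|^2_{L^2(\mu)}.$$

Two special cases are classical. When $u=\operatorname{Im}G$, this is the estimate for Clark measures. When $u\asymp|G|$, it is the Hunt–Muckenhoupt–Wheeden estimate. Theorem 4 allows the two behaviours to alternate over positions and scales.

Section 6 uses Theorem 4 to characterize the indefinite Sturm–Liouville operators that are similar to selfadjoint ones.

## 2. The two-weight inequality

The use of Green's formula and Carleson measures for weighted estimates follows Treil, Volberg and Zheng [12]. Lemma 6(a) is a weighted form of Uchiyama's lemma. The new ingredients are the local Carleson estimates of Step 2 and the corrected conjugate function of Step 3.

In this section, implicit constants depend only on $K$. Let $m$ be normalized arc length on the unit circle.

**Proposition 5.** *Let $G,\Phi$ be holomorphic, and $u,v$ positive harmonic, near the closed unit disc. If (H) holds there, then*
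$$\int|\Phi|^2v\,dm\lesssim\int\frac{(\operatorname{Im}\Phi)^2}{u}\,dm+|\Phi(0)|^2v(0).$$

### Step 1. Notation and a Carleson lemma

"Smooth" means real and $C^\infty$ on the closed disc. Put
$$\alpha=\nabla\log u,\qquad\beta=\nabla\log v,\qquad\eta=\nabla\log|G|,$$
$$p=\frac u{|G|},\qquad\kappa=\frac u{|G|^2v},\qquad\sigma=\frac{\operatorname{Im}G}u,\qquad\tau=\frac{\operatorname{Im}(-1/G)}v=\kappa\sigma .$$
Then $p\le K$, $\kappa\asymp1$, $|\sigma|\le1$, $|\tau|\le1$ and $uv=p^2/\kappa$. The substitution $(G,u,v)\mapsto(-1/G,v,u)$ preserves (H). It exchanges $\sigma$ with $\tau$ and $\alpha$ with $\beta$, and it replaces $p$ by $p/\kappa$.

Define $L_u\varphi=\Delta(u\varphi)/u=\Delta\varphi+2\alpha\cdot\nabla\varphi$. This operator obeys the usual rules
$$L_u(\varphi\psi)=\varphi L_u\psi+\psi L_u\varphi+2\nabla\varphi\cdot\nabla\psi,\qquad L_uF(\varphi)=F'(\varphi)L_u\varphi+F''(\varphi)|\nabla\varphi|^2 .$$
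Define $L_v$ in the same way. Note that $L_u\sigma=0$ and $L_v\tau=0$.

With $d\lambda=\frac1{2\pi}\log\frac1{|z|}\,dA$, Green's formula reads
$$\int\varphi u\,dm-\varphi(0)u(0)=\iint(L_u\varphi)\,u\,d\lambda. \tag{1}$$
In particular, if $a$ is smooth and $L_ua=0$, then
$$\|a\|_u^2:=\int a^2u\,dm=a(0)^2u(0)+2\iint|\nabla a|^2u\,d\lambda. \tag{2}$$

Call a bounded measurable function $D\ge0$ *$u$-Carleson* if
$$\iint a^2Du\,d\lambda\lesssim\|a\|_u^2$$
for all such $a$. Call it $u$-Carleson *on a set $\Omega$* if $D\mathbf 1_\Omega$ is $u$-Carleson. We use the same terms for $v$.

**Lemma 6.** *Let $\varphi$ be smooth with $|\varphi|\lesssim1$, and let $D,E\ge0$ be bounded. Consider the inequalities*
$$L_u\varphi\ge D-E,\qquad|\nabla\varphi|^2\lesssim D+E. \tag{3}$$

*(a) If (3) holds everywhere and $E$ is $u$-Carleson, then so is $D$.*

*(b) The function $|\nabla\sigma|^2$ is $u$-Carleson.*

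*(c) Let $\delta>0$ depend only on $K$. If (3) holds on $\{|\sigma|<2\delta\}$ and $E$ is $u$-Carleson on that set, then $D$ is $u$-Carleson on $\{|\sigma|<\delta\}$.*

*Proof.* (a) Let $L_ua=0$, and put $N=\iint a^2Du\,d\lambda<\infty$. Integrate the identity
$$L_u(a^2\varphi)=a^2L_u\varphi+4a\nabla a\cdot\nabla\varphi+2\varphi|\nabla a|^2$$
against $u\,d\lambda$. By (1), (2) and Cauchy–Schwarz,
$$N\lesssim\|a\|_u^2+\|a\|_u\big(N+\|a\|_u^2\big)^{1/2}.$$
Hence $N\lesssim\|a\|_u^2$.

(b) Apply (a) with $\varphi=\sigma^2/2$, $D=|\nabla\sigma|^2$ and $E=0$.

(c) Let $\zeta=\zeta_0(\sigma)$, where $\zeta_0$ is a smooth cutoff supported in $(-2\delta,2\delta)$ and equal to $1$ on $[-\delta,\delta]$. Since $L_u\sigma=0$, we have $|\nabla\zeta|\lesssim|\nabla\sigma|$ and $|L_u\zeta^2|\lesssim|\nabla\sigma|^2$.

By (b), the function $E'=E\mathbf 1_{\{|\sigma|<2\delta\}}+|\nabla\sigma|^2$ is $u$-Carleson. The product rule and Young's inequality give
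$$L_u(\zeta^2\varphi)\ge\tfrac12\zeta^2D-CE',\qquad|\nabla(\zeta^2\varphi)|^2\lesssim\zeta^2D+E'.$$
Now apply (a) to $\zeta^2\varphi$. ∎

### Step 2. Carleson estimates where $\tau$ is small

Put $\delta=1/(32K^2)$ and $\Omega=\{|\tau|<\delta\}$.

**Lemma 7.** *The functions*
$$D_u=|\nabla\sigma|^2+\mathbf 1_\Omega\big(p|\alpha|^2+|\nabla\tau|^2\big),\qquad D_v=|\nabla\tau|^2+\mathbf 1_\Omega\,p|\beta|^2$$
*are $u$-Carleson and $v$-Carleson respectively.*

*Proof.* Since $|G'|=|\nabla\operatorname{Im}G|=|\nabla(\sigma u)|$, we have
$$|\eta|\le p\big(|\nabla\sigma|+|\sigma||\alpha|\big). \tag{4}$$
Put $E_0=p|\alpha|^2+|\nabla\sigma|^2$. Then (4) gives $|\eta|^2+|\alpha||\eta|\lesssim E_0$. Direct computation gives
$$L_u\log u=|\alpha|^2,\qquad L_u\log v=2\alpha\cdot\beta-|\beta|^2,\qquad L_u\log|G|=2\alpha\cdot\eta .$$

First take $\varphi=p$. We have $\nabla p=p(\alpha-\eta)$, so $|\nabla p|^2\lesssim E_0$. Moreover,
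$$L_up=p\big(2|\alpha|^2-4\alpha\cdot\eta+|\eta|^2\big).$$
Where $|\sigma|<1/(8K)$, inequality (4) gives
$$4|\alpha||\eta|\le4K|\alpha||\nabla\sigma|+\tfrac12|\alpha|^2\le|\alpha|^2+8K^2|\nabla\sigma|^2 .$$
There we get $L_up\ge p|\alpha|^2-8K^3|\nabla\sigma|^2$. By Lemma 6, $E_0$ is $u$-Carleson on $\{|\sigma|<1/(16K)\}$. The symmetric forms of this statement and of Lemma 6(b) prove the claim for $D_v$.

Next take $\varphi=\log\kappa$. Then
$$\nabla\log\kappa=\alpha-\beta-2\eta,\qquad L_u\log\kappa=|\alpha-\beta|^2-4\alpha\cdot\eta .$$
Thus (3) holds with $D=|\alpha-\beta|^2$ and $E=CE_0$. By Lemma 6(c), $|\alpha-\beta|^2$ is $u$-Carleson on $\{|\sigma|<1/(32K)\}$. This set contains $\Omega$, because $|\sigma|\le K|\tau|$.

Finally, $\nabla\tau=\kappa\nabla\sigma+\tau\nabla\log\kappa$, so $|\nabla\tau|^2\lesssim|\alpha-\beta|^2+E_0$. This proves the claim for $D_u$. ∎

### Step 3. A corrected conjugate function

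Put $a=\operatorname{Im}\Phi/u$, so that $L_ua=0$. Let
$$e=u\big(|\nabla a|^2+a^2D_u\big).$$
By (2) and Lemma 7,
$$\iint e\,d\lambda\lesssim\|a\|_u^2. \tag{5}$$
We construct a smooth function $c$ such that
$$v|\nabla c|^2\lesssim e,\qquad v|L_vc|^2\lesssim eD_v, \tag{6}$$
$$v|\Phi-c|^2\lesssim ua^2. \tag{7}$$

*On $\Omega$*, use $c_0=\operatorname{Re}\Phi$. Since $|\nabla c_0|=|\nabla(au)|$ and $uv\asymp p^2$,
$$v|\nabla c_0|^2\lesssim p^2u\big(|\nabla a|^2+a^2|\alpha|^2\big)\lesssim pe .$$
Also $L_vc_0=2\beta\cdot\nabla c_0$. Hence $c_0$ satisfies (6) on $\Omega$.

*On $\Omega'=\{|\tau|>\delta/2\}$* we have $|\sigma|\gtrsim1$. Here use
$$c_1=\Phi-\frac a\sigma\,G .$$
This function is real, because $(a/\sigma)\operatorname{Im}G=au=\operatorname{Im}\Phi$. Applying $\bar\partial$ gives $|\nabla c_1|=|G|\,|\nabla(a/\sigma)|$. Therefore
$$v|\nabla c_1|^2\lesssim u\big(|\nabla a|^2+a^2|\nabla\sigma|^2\big)\le e .$$
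The function $c_1\tau v=\operatorname{Im}(-\Phi/G)$ is harmonic, so
$$0=L_v(c_1\tau)=\tau L_vc_1+2\nabla c_1\cdot\nabla\tau .$$
Hence $c_1$ satisfies (6) on $\Omega'$.

*Gluing.* On $\Omega'$ we have $c_1-c_0=-(a/\sigma)\operatorname{Re}G$, so $v|c_1-c_0|^2\lesssim ua^2$. By the definition of $D_u$,
$$v|c_1-c_0|^2|\nabla\tau|^2\lesssim e\quad\text{on }\Omega\cap\Omega'. \tag{8}$$
Choose a smooth $\chi_0:\mathbb R\to[0,1]$ that vanishes near $[-\delta/2,\delta/2]$ and equals $1$ near $\{|t|\ge\delta\}$. Put $\chi=\chi_0(\tau)$ and $c=(1-\chi)c_0+\chi c_1$. Since $L_v\tau=0$,
$$\nabla c=(1-\chi)\nabla c_0+\chi\nabla c_1+(c_1-c_0)\chi_0'(\tau)\nabla\tau,$$
$$L_vc=(1-\chi)L_vc_0+\chi L_vc_1+2\chi_0'(\tau)\nabla\tau\cdot\nabla(c_1-c_0)+(c_1-c_0)\chi_0''(\tau)|\nabla\tau|^2 .$$
The terms containing $\chi_0'$ or $\chi_0''$ are supported in $\Omega\cap\Omega'$. So (6) follows from the two local estimates, from (8), and from $|\nabla\tau|^2\le D_v$. Estimate (7) follows from $\Phi-c=iau-\chi(c_1-c_0)$ and $uv\lesssim1$.

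### Step 4. Proof of Proposition 5

Let $bv$ be the harmonic extension of the boundary values of $cv$. Then $b$ is smooth, $L_vb=0$, and $b=c$ on the circle. Formula (1) for $v$ gives
$$\|b\|_v^2=\int cb\,v\,dm=c(0)b(0)v(0)+\iint\big(bL_vc+2\nabla c\cdot\nabla b\big)v\,d\lambda .$$
By (6) and Cauchy–Schwarz, the double integral is bounded by a constant times
$$\Big(\iint e\,d\lambda\Big)^{1/2}\Big(\iint\big(b^2D_v+|\nabla b|^2\big)v\,d\lambda\Big)^{1/2}.$$
By (5), Lemma 7 and (2), this is $\lesssim\|a\|_u\|b\|_v$. Also $b(0)^2v(0)\le\|b\|_v^2$. Hence
$$\int c^2v\,dm\lesssim c(0)^2v(0)+\|a\|_u^2 .$$
Now use (7) on the circle and at $0$, together with $a(0)^2u(0)\le\|a\|_u^2$. ∎

### Proof of Theorem 4

We may assume that $f$ is real. Put $F=P[f^2\mu]$. Cauchy–Schwarz and $uv\le K^2$ give
$$\frac{(\operatorname{Im}\Phi)^2}u\le F\le\frac{\|f\|^2}{\operatorname{Im}z},\qquad|\Phi|^2v\le\frac{K^2\|f\|^2}{\operatorname{Im}z}.$$
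Let $\phi$ map the disc conformally onto $\{\operatorname{Im}z>\varepsilon\}$, with $\phi(0)=i(\varepsilon+R)$. Compose all functions with $\zeta\mapsto\phi(\varrho\zeta)$, where $\varrho<1$, and apply Proposition 5. Since $F$ is harmonic, the right side is $\lesssim\|f\|^2/R$.

Let $\varrho\to1$. Fatou's lemma gives
$$\int_{\mathbb R}(|\Phi|^2v)(t+i\varepsilon)\,\frac{R\,dt}{t^2+R^2}\lesssim\frac{\|f\|^2}R .$$
Multiply by $R$ and let $R\to\infty$. ∎

## 3. The $A_2$ condition implies (H)

**Lemma 8.** *Let $G$ be nonconstant, holomorphic and zero-free in $\mathbb C_+$. Suppose $|\operatorname{Im}G|$ and $|\operatorname{Im}(1/G)|$ have least harmonic majorants $u$ and $v$. If $uv\le Q$ with $Q\ge1$, then (H) holds with $K=40Q$.*

*Proof.* We use the following comparison principle, with closures and boundaries taken in $\mathbb C_+$.

> Let $k$ be harmonic in an open set $O$ and continuous on $\overline O$. If $k\ge|\operatorname{Im}(1/G)|$ in $O$ and $k\ge v$ on $\partial O$, then $k\ge v$ in $O$.

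Indeed, the function equal to $\min(k,v)$ in $O$ and to $v$ elsewhere is superharmonic. It majorizes the subharmonic function $|\operatorname{Im}(1/G)|$. It therefore majorizes the least harmonic majorant $v$.

*First claim: $v\le2Q/|G|$.* Let
$$O=\{|\operatorname{Im}(1/G)|<|\operatorname{Re}(1/G)|\}.$$
Outside $O$ we have $u\ge|\operatorname{Im}G|\ge|G|/\sqrt2$, so $v\le\sqrt2Q/|G|$. On $\partial O$ this reads $v\le2Q|\operatorname{Re}(1/G)|$. Apply the principle with $k=2Q|\operatorname{Re}(1/G)|$.

*Second claim: $|G|^2v\le40Qu$.* Fix $z_0$. If $|\operatorname{Im}G(z_0)|\ge\frac12|\operatorname{Re}G(z_0)|$, then $|G(z_0)|\le\sqrt5\,u(z_0)$, and the first claim suffices.

Otherwise, multiply $G$ by a real constant so that $\operatorname{Re}G(z_0)=1$. This changes neither the hypothesis nor the claim. Now $z_0$ lies in $O=\{|G-1|<\frac12\}$. Put
$$h=\operatorname{Re}\big((G-1)^2\big)+2u .$$
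On $\overline O$ we have $2(\operatorname{Im}G)^2\le|\operatorname{Im}G|\le u$, so $h\ge|G-1|^2+u$. It follows that $|\operatorname{Im}(1/G)|\le4u\le4h$ in $O$. By the first claim, $v\le4Q\le16Qh$ on $\partial O$.

The principle gives $v(z_0)\le16Qh(z_0)\le32Qu(z_0)$. Since $|G(z_0)|^2\le5/4$, the claim follows.

The remaining inequalities in (H) follow on replacing $G$ by $-1/G$. ∎

## 4. Proof of Theorem 1

### 4.1. The standard model

Let $T$ be discrete, and let $m_t>0$ satisfy $\sum m_t/(1+t^2)<\infty$. Put
$$H(T,m)=\Big\{\Phi(z)=\sum_{t\in T}\frac{c_t}{t-z}\ :\ \|\Phi\|^2=\sum_{t\in T}\frac{|c_t|^2}{m_t}<\infty\Big\}.$$
Let $A$ be a real entire function whose zeros are simple and form the set $T$. It is standard [2, 7] that $A\cdot H(T,m)$ is a de Branges space. It has the extremal measure
$$\sum_{t\in T}\frac{\delta_t}{m_tA'(t)^2}. \tag{9}$$

We recall why every extremal measure arises in this way. An extremal measure cannot charge a common zero of $\mathcal B$. So we may divide out the common zeros, simultaneously in $\mathcal B$ and $\mathcal B'$, without changing the supports. After this, $f/(z-w)\in\mathcal B$ whenever $f\in\mathcal B$ and $f(w)=0$.

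Let $\rho$ be extremal with support $T$. Let $e_t\in\mathcal B$ equal $1$ at $t$ and $0$ on the rest of $T$. Fix $t_0\in T$, and put $A=(z-t_0)e_{t_0}$. This is a real entire function, and $A/(z-w)\in\mathcal B$ for each of its zeros $w$.

No nonzero element of $\mathcal B$ vanishes on $T$. Hence the zeros of $A$ are simple and form the set $T$, and $e_t=A/(A'(t)(z-t))$. Expansion in the orthogonal basis $(e_t)$ gives $\mathcal B=A\cdot H(T,m)$, with $m$ determined by (9). Boundedness of evaluation at $i$ gives the summability condition on $m$.

### 4.2. Necessity

Write $\mathcal B=A\cdot H(T,m)$ and $\mathcal B'=\widetilde A\cdot H(S,n)$, with comparison constants $C_1,C_2$. Put $G=\widetilde A/A$.

The functions that vanish on $T\cap S$ form the subspace $A\cdot H(X,m)=\widetilde A\cdot H(Y,n)$. Thus division by $G$ is an isomorphism $H(X,m)\to H(Y,n)$. Its norm is at most $C_1$, and its inverse has norm at most $C_2$. If one of $X,Y$ is empty, so is the other, and the constant $1$ satisfies both conditions. Assume from now on that both are nonempty.

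Define $r_x$ and $q_y$ by the principal parts $r_x/(x-z)$ of $G$ and $q_y/(y-z)$ of $-1/G$. Fix $y\in Y$. Then $G/(y-z)$ belongs to $H(X,m)$, with coefficients $r_x/(y-x)$. Hence
$$\sum_x\frac{r_x^2}{m_x(x-y)^2}<\infty,\qquad G(z)=\sum_xr_x\Big(\frac1{x-z}-\frac1{x-y}\Big).$$
Cauchy–Schwarz gives $\sum|r_x|/(1+x^2)<\infty$, so $G\in\mathcal C(X)$. By symmetry, $-1/G\in\mathcal C(Y)$.

The coefficient of $\Phi/G$ at $y$ is $-q_y\Phi(y)$. For $\Psi\in H(Y,n)$, the coefficient of $G\Psi$ at $x$ is $r_x\Psi(x)$. Therefore the matrices
$$\Big(\frac{|q_y|n_y^{-1/2}\,m_x^{1/2}}{x-y}\Big)\qquad\text{and}\qquad\Big(\frac{n_y^{1/2}\,|r_x|m_x^{-1/2}}{x-y}\Big)$$
have norms at most $C_1$ and $C_2$ respectively.

Interpolate the diagonal factors by complex powers, and apply the three lines theorem to finite submatrices. This is Stein's interpolation argument. At the midpoint the unknown weights $m,n$ cancel and the matrix is $U$. Hence
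$$\|U\|^2\le C_1C_2. \tag{10}$$

We finish with the standard commutator argument. Fix $z\in\mathbb C_+$. The function $b(t)=(t-z)/(t-\bar z)$ is unimodular on $\mathbb R$, and
$$\frac{b(x)-b(y)}{x-y}=\frac{2i\operatorname{Im}z}{(x-\bar z)(y-\bar z)} .$$
So $Ub-bU$ has rank one, and its squared norm is four times the product in condition 2. Consequently
$$Q\le\|U\|^2. \tag{11}$$

### 4.3. Sufficiency

Assume conditions 1 and 2. If $X$ or $Y$ is empty, then $G$ is constant and $T=S$, so §4.1 provides the required space. Otherwise, put
$$\mu=\sum_x|r_x|\delta_x,\qquad u=P[\mu],\qquad v=P\Big[\sum_y|q_y|\delta_y\Big].$$

Any harmonic majorant $k$ of $|\operatorname{Im}G|$ satisfies $\lim_{\varepsilon\to0}\varepsilon k(x+i\varepsilon)\ge|r_x|$ for $x\in X$. The Herglotz representation then gives $k\ge u$. Thus $u$ is the least harmonic majorant of $|\operatorname{Im}G|$. Likewise, $v$ is that of $|\operatorname{Im}(1/G)|$.

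Lemma 8 shows that Theorem 4 applies. Take $f$ finitely supported and let $\varepsilon\to0$. We get
$$\sum_y|q_y||\Phi(y)|^2\le C(Q)\|f\|^2_{L^2(\mu)},$$
that is, $\|U\|^2\le C(Q)$.

For $t\in T$, the expansion of $-1/G$ gives
$$\frac1{G(z)(t-z)}=\frac1{G(t)(t-z)}+\varphi_t(z),\qquad\varphi_t(z)=\sum_y\frac{q_y}{(y-t)(y-z)}\in H(Y,|q|). \tag{12}$$
Here $1/G(t)=0$ when $t\in X$. So division by $G$ maps the finite sums in $H(X,|r|)$ into $H(Y,|q|)$. In the natural orthonormal bases its matrix is $U$, up to signs of rows.

By density and the continuity of point evaluations, division by $G$ maps all of $H(X,|r|)$ into $H(Y,|q|)$, with norm $\|U\|$. By symmetry, multiplication by $G$ maps back with the same norm. The two maps are inverse to each other, and in particular $\|U\|\ge1$.

It remains to restore the common points $Z=T\cap S$. Given $\varepsilon>0$, choose $\varepsilon_t>0$ for $t\in Z$ so that
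$$\sum_{t\in Z}\varepsilon_t\big(1+G(t)^{-2}+\|\varphi_t\|^2\big)<\varepsilon^2 .$$
Put $m=|r|$ on $X$ and $n=|q|$ on $Y$. On $Z$, put $m_t=\varepsilon_t$ and $n_t=\varepsilon_t/G(t)^2$. By (12), division by $G$ is a block triangular operator
$$H(X,m)\oplus H(Z,m)\longrightarrow H(Y,n)\oplus H(Z,n).$$
Its diagonal blocks are the isomorphism just found and a unitary map. Its off-diagonal block has Hilbert–Schmidt norm less than $\varepsilon$. Hence it is an isomorphism $H(T,m)\to H(S,n)$.

Choose $A$ for $T$ as in §4.1, and put $\widetilde A=GA$. Then $A\cdot H(T,m)$ and $\widetilde A\cdot H(S,n)$ are de Branges spaces with the same elements. Their extremal measures (9) agree on $Z$.

Letting $\varepsilon\to0$ gives $D(T,S)\le\|U\|^2$. Together with (10) and (11), this completes the proof. ∎

*Proof of Corollary 2.* Suppose the sets are compatible and, say, $X$ is finite. Then $G$ is rational, so $Y$ is finite. By condition 1, both $G$ and $1/G$ are bounded at infinity. Hence $\#X=\#Y$.

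Conversely, if $\#X=\#Y<\infty$, take $G=\prod_Y(z-y)/\prod_X(z-x)$. Condition 1 is clear. Condition 2 follows from (11), since $U$ is a finite matrix. ∎

## 5. Proof of Theorem 3

In Steps 1–3, implicit constants depend only on $\theta$. Discard the indices with $s_n=t_n$, keeping the original values of $d_n$. Put
$$\delta_n=s_n-t_n,\qquad J_n=\Big(t_n-\frac{d_n}2,\ t_n+\frac{d_n}2\Big),\qquad g_n(z)=\frac{s_n-z}{t_n-z}.$$
The intervals $J_n$ are disjoint. Let $I_n\subset J_n$ be the segment joining $t_n$ to $s_n$.

In Steps 1–3 we assume that finitely many indices remain, and we take $G=\prod g_n$.

**Step 1. A weight.** Let $w_n=g_n$ on $\mathbb R\setminus J_n$ and $w_n=1$ on $J_n$. Then $1-2\theta\le w_n\le1+2\theta$. Put $w=\prod w_n$.

For real $t\notin I_m$,
$$|(\log g_m)'(t)|=\int_{I_m}\frac{d\xi}{(\xi-t)^2}. \tag{13}$$
For $m\ne n$ we have $\operatorname{dist}(I_m,J_n)\ge(\frac12-\theta)d_n$. The segments $I_m$ are disjoint, so (13) shows that $w$ and each of its subproducts are comparable to a constant on $J_n$. In particular,
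$$|r_{t_n}|=|\delta_n|w(t_n),\qquad|q_{s_n}|=\frac{|\delta_n|}{w(s_n)}\asymp\frac{|\delta_n|}{w(t_n)}. \tag{14}$$

**Step 2. The weight $w$ satisfies Muckenhoupt's $A_2$ condition.** Fix an interval $I$. Let $\mathcal N=\{n:J_n\subset3I\}$ and $W=\prod_{n\in\mathcal N}w_n$.

At most two of the other intervals $J_n$ meet $2I$, and their factors are comparable to $1$. Applying (13) to the remaining factors shows that $w/W$ is comparable to a constant on $I$. So it suffices to prove
$$\int_{3I}W^{\pm1}\lesssim|I|. \tag{15}$$

Write $g_n=1+\vartheta_nk_n$, where
$$\vartheta_n=\frac{|\delta_n|}{d_n}\le\theta,\qquad k_n(z)=\frac{d_n\operatorname{sgn}\delta_n}{t_n-z}.$$
For $z\in\mathbb C_+$, define
$$F_\pm(z)=\prod_{n\in\mathcal N}\big(1\mp k_n(z)\big)^{-\vartheta_n}=\exp\int\frac{\psi_\pm(\xi)\,d\xi}{\xi-z}.$$
The $n$th factor contributes to $\psi_\pm$ either $\vartheta_n\mathbf 1_{(t_n-d_n,t_n)}$ or $-\vartheta_n\mathbf 1_{(t_n,t_n+d_n)}$. At most two such terms overlap at any point, and overlapping terms have opposite signs.

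Hence $|\psi_\pm|\le\theta$. It follows that $|\arg F_\pm|\le\pi\theta<\pi/2$, so $|F_\pm|\lesssim\operatorname{Re}F_\pm$.

Let $z_I$ be the point at height $|I|$ above the centre of $I$. Since $\psi_\pm$ is supported in $6I$, we have $|F_\pm(z_I)|\lesssim1$. The Poisson representation of the positive harmonic function $\operatorname{Re}F_\pm$ now gives
$$\int_{3I}|F_\pm|\lesssim|I|. \tag{16}$$

For real $|k|<1$ and $0<\vartheta<1$, Bernoulli's inequalities give
$$(1+k)^\vartheta\le1+\vartheta k\le(1-k)^{-\vartheta}.$$
Suppose $t$ is real and $|t-t_n|\ge d_n/4$ for all $n\in\mathcal N$. Then $|k_n(t)|<1$ for all but at most two $n\in\mathcal N$, and $|k_n(t)|\le4$ for the exceptional ones. Hence $W(t)^{\pm1}\lesssim|F_\pm(t)|$.

We have omitted only the middle halves of the intervals $J_n$, $n\in\mathcal N$. Since $W$ is comparable to a constant on each $J_n$, (16) implies (15).

We use the classical self-improvement of $A_2$ weights [13, Chapter VI]. It provides $\epsilon=\epsilon(\theta)>0$ such that
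$$\int_{RI}w^{\pm1}\lesssim R^{2-\epsilon}\int_Iw^{\pm1}\qquad(R\ge1). \tag{17}$$
Summing over dyadic $R$ gives $P[w]\,P[w^{-1}]\lesssim1$ in $\mathbb C_+$.

**Step 3. The bound on $Q$.** Let $u,v$ be the two sums in condition 2. Let $\Delta_n$ be the open disc with diameter $J_n$.

If $z\notin\Delta_n$, then $|z-\xi|\lesssim\min(|z-t_n|,|z-s_n|)$ for $\xi\in J_n$. So, by (14), $u\lesssim P[w]$ and $v\lesssim P[w^{-1}]$ outside all the discs.

Now let $z\in\Delta_n\cap\mathbb C_+$ and $h=\operatorname{Im}z$. The point $z_n=t_n+id_n/2$ lies in none of the discs. For $m\ne n$, the distances from $z$ and from $z_n$ to $t_m$ are comparable, and the same holds for $s_m$. Also $w(t_n)^{\pm1}\lesssim P[w^{\pm1}](z_n)$. Therefore
$$u(z)\lesssim P[w](z_n)\Big(\frac h{d_n}+\frac{h|\delta_n|}{|z-t_n|^2}\Big),\qquad v(z)\lesssim P[w^{-1}](z_n)\Big(\frac h{d_n}+\frac{h|\delta_n|}{|z-s_n|^2}\Big).$$
The product of the two brackets is at most $4$, because
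$$h,|\delta_n|\le d_n,\qquad h\le\min(|z-t_n|,|z-s_n|),\qquad h|\delta_n|\le|z-t_n||z-s_n| .$$
Thus $Q\lesssim1$.

**Step 4. Infinitely many indices.** Number them $1,2,\dots$, and put $G_N=\prod_{n\le N}g_n/|g_n(i)|$. We have
$$\log\frac{g_n(z)}{|g_n(i)|}=\int_{t_n}^{s_n}\Big(\frac1{\xi-z}-\frac\xi{1+\xi^2}\Big)d\xi .$$
The segments $I_n$ are disjoint and tend to infinity. Hence $G_N$ converges to a meromorphic function $G$, and the residues of $G_N^{\pm1}$ converge to those of $G^{\pm1}$.

Let $w^{(N)}$ be the weight of Step 1, multiplied by the same normalizing constant as $G_N$. By (14), it is bounded above and below on $J_1$, uniformly in $N$. By (17),
$$\sup_N\int_{|t|>R}\frac{w^{(N)}(t)^{\pm1}}{1+t^2}\,dt\longrightarrow0\qquad(R\to\infty).$$

For $n>1$ we have $d_n\le|t_n-t_1|$. So $|t|\asymp|t_n|$ on $J_n$ once $|t_n|$ is large. By (14), the tails of $\sum|r_x|/(1+x^2)$ and $\sum|q_y|/(1+y^2)$ for $G_N$ are therefore small uniformly in $N$.

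The expansions of $G_N$ and $-1/G_N$ thus pass to the limit, which gives condition 1. The bound $Q\le C(\theta)$ passes to the limit by Fatou's lemma. Theorem 1 now applies.

**Step 5. Sharpness.** Let $t_n=n$ and $s_n=n+\frac12\operatorname{sgn}n$ for $n\in\mathbb Z$. A generating function is
$$G(z)=\frac{z\cot\pi z}{z^2-1/4},$$
and $|1/G(iR)|\sim R$ as $R\to\infty$. Every function in $\mathcal C(Y)$ is $o(R)$ at $iR$, by dominated convergence. Generating functions are unique up to a constant factor, so condition 1 fails. ∎

## 6. Indefinite Sturm–Liouville operators

Let $V$ and $\omega>0$ be real and locally integrable on $\mathbb R$. Suppose that $L=\omega^{-1}(-d^2/dx^2+V)$ is in the limit point case at $\pm\infty$. Consider the operator $\mathcal A=(\operatorname{sgn}x)L$ in $L^2(\mathbb R,\omega\,dx)$.

For nonreal $z$, let $\psi_\pm(z)$ be the square integrable solution of $\pm L\psi=z\psi$ on $\mathbb R_\pm$ with derivative $1$ at $\pm0$. Extend it by zero to $\mathbb R$. Define the Weyl function $M_\pm(z)$ as minus its value at $\pm0$. Then $\operatorname{Im}M_\pm(z)=\operatorname{Im}z\,\|\psi_\pm(z)\|^2$. Put
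$$G=M_+-M_-,\qquad u=\operatorname{Im}(M_++M_-).$$

The following is known about the similarity of $\mathcal A$ to a selfadjoint operator.

* Boundedness of $u/|G|$ in $\mathbb C_+$ is necessary [14].
* Boundedness of $|M_++M_--c|/|G|$ for some real $c$ is sufficient [15, 16].
* Kostenko [17] gave a criterion for even coefficients and $L\ge0$. Criteria under other additional hypotheses appear in [18].

The connection with two-weight inequalities is due to Karabash and Malamud [15]. The next criterion needs no symmetry or positivity assumption.

**Theorem 9.** *The operator $\mathcal A$ is similar to a selfadjoint operator if and only if, in $\mathbb C_+$, we have $u\le C|G|$ for some constant $C$, and $u/|G|^2$ is comparable to a positive harmonic function.*

*Proof.* Let $\mathcal A_0$ be the selfadjoint operator obtained by decoupling the half-lines with Neumann conditions. Put $\psi=\psi_++\psi_-$. We use two known facts; see [16, §3].

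First, the nonreal spectrum of $\mathcal A$ is the zero set of $G$. At other nonreal points,
$$(\mathcal A-z)^{-1}f=(\mathcal A_0-z)^{-1}f+\frac{\Phi_-(z)-\Phi_+(z)}{G(z)}\,\psi(z),\qquad\Phi_\pm(z)=\int f\,\psi_\pm(z)\,\omega\,dx. \tag{18}$$

Second, $\mathcal A^*$ is unitarily equivalent to $\mathcal A$. So the Naboko–Malamud criterion says that $\mathcal A$ is similar to a selfadjoint operator if and only if its spectrum is real and
$$\sup_{\varepsilon>0}\ \varepsilon\int_{\mathbb R}\|(\mathcal A-t-i\varepsilon)^{-1}f\|^2dt\le C\|f\|^2\quad\text{for all }f. \tag{19}$$

*Sufficiency.* Since $0<u\le C|G|$, the spectrum is real. Choose a harmonic function $v$ with $u/|G|^2\le v\le C'u/|G|^2$. Then (H) holds.

We have $\psi_\pm(z)=\psi_\pm(i)+(z-i)(\mathcal A_0-z)^{-1}\psi_\pm(i)$. The spectral theorem therefore gives
$$\Phi_\pm(z)=\int\frac{f_\pm(t)\,d\mu_\pm(t)}{t-z},\qquad P[\mu_\pm]=\operatorname{Im}M_\pm\le u,\qquad\|f_\pm\|_{L^2(\mu_\pm)}\le\|f\| .$$
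Also $\operatorname{Im}z\,\|\psi(z)\|^2/|G(z)|^2\le v(z)$. So Theorem 4 proves the estimate (19) for the last term of (18). The selfadjoint operator $\mathcal A_0$ satisfies it as well, and hence so does $\mathcal A$.

*Necessity.* The spectrum is real, so $G$ has no nonreal zeros. Both resolvents in (18) have norm $O(1/\operatorname{Im}z)$. Their difference has norm $u/(|G|\operatorname{Im}z)$. Hence $u\le C|G|$.

Put $\gamma(z)=\psi(z)/G(z)$. As a function of $x$, it has jump $-1$ at $0$, and its derivative has no jump. Thus $\gamma(z)-\gamma(i)$ lies in the domain of $\mathcal A$, and
$$\gamma(z)=\gamma(i)+(z-i)(\mathcal A-z)^{-1}\gamma(i).$$
Take an equivalent Hilbert norm $\|\cdot\|_*$ in which $\mathcal A$ is selfadjoint. Let $\nu$ be the spectral measure of $\gamma(i)$ for this norm. Then
$$\frac{u(z)}{|G(z)|^2}=\operatorname{Im}z\,\|\gamma(z)\|^2\asymp\operatorname{Im}z\,\|\gamma(z)\|_*^2=P[(1+t^2)\nu](z).$$
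The right side is positive and harmonic. ∎
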